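# Isotropy-maximal torus actions in non-negative curvature, one sphere at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher and Searle proved that a closed, simply connected, non-negatively curved manifold with an isometric isotropy-maximal torus action is equivariantly diffeomorphic to a free linear torus quotient of a product of spheres. We give a short proof. It is an induction that constructs the spheres and the diffeomorphism together, one factor at each step. It uses no rational homotopy theory, no combinatorics of the orbit space, and no classification of torus actions.

## 1. Introduction

An effective action of $T=T^k$ on a connected manifold $M^n$ is *isotropy-maximal* if some isotropy group has dimension $n-k$. An action on a product of spheres is *linear* if it is given by an orthogonal representation on each factor.

**Theorem A** (Escher–Searle [ES]). *Let $T^k$ act isometrically, effectively and isotropy-maximally on a closed, simply connected Riemannian manifold $M^n$ with $\sec\ge0$. Then $M$ is equivariantly diffeomorphic to $Z/K$, where $Z$ is a product of spheres of dimensions at least $3$, $K$ is a torus acting freely and linearly, and*
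$$n\le\dim Z\le 3n-3k.$$
*The action on $Z/K$ is that of $T^k=G/K$, for a torus $G\supset K$ acting linearly on $Z$.*

### Previous work

Grove and Searle [GS] treated positive curvature, and Wiemeler [W1] proved the case $n=2k$. Galaz-García, Kerin, Radeschi and Wiemeler [GKRW] obtained the general classification up to equivariant rational homotopy equivalence. The proof of Theorem A in [ES] has four stages.

1. Spindeler's double disk bundle theorem [Sp] is used to show that the action is locally standard and that the faces of $M/T$ are disks.
2. The face poset of $M/T$ is determined, using rational ellipticity and the combinatorial classifications in [W1, GKRW].
3. Davis's theorem [D] identifies $M/T$ as a smooth manifold with corners.
4. A cross-section theorem and an equivariant classification theorem recover $M$ from $M/T$.

General classification theorems covering the last stage have since been given in [W2, KK]. They do not replace the first three stages.

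### What is new

Our proof needs none of these stages, apart from a special case of Spindeler's decomposition, which we prove directly.

The idea is as follows. Let $F$ be a codimension-two fixed component of a circle, and let $N$ be the preimage of a soul of $(M\setminus F)/T$. Then $M$ is a free circle quotient of the sphere bundle $S(\nu N\oplus\mathbb C)$. By induction, $N$ comes from a product of spheres, and over that product the normal bundle $\nu N$ is equivariantly trivial. So the sphere bundle adds one more factor.

To make the induction close, we prove a stronger statement. It allows any fundamental group and assumes a curvature bound only on the orbit space.

Let a torus $T$ act isometrically, not necessarily effectively, on a closed connected Riemannian manifold $M$. Let $d=\dim M/T$ be the cohomogeneity, and let $M_{\rm pr}$ be the union of the principal orbits. Call $x\in M$ a *vertex* if its orbit has codimension $2d$. Call $M$ *admissible* if it has a vertex and $M_{\rm pr}/T$ has $\sec\ge0$.

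**Theorem B.** *Let $M$ be admissible of cohomogeneity $d$. There are a compact abelian Lie group $G$, a homomorphism $\lambda:G\to T$, and a linear $G$-action on a product $Z=\prod_i S^{m_i}$ (a point if $d=0$) such that:*

1. *the action $h(t,z)=(t\lambda(h)^{-1},hz)$ of $G$ on $T\times Z$ is free, and its quotient $T\times_GZ$ is $T$-equivariantly diffeomorphic to $M$;*
2. *all $m_i\ge2$, and $\sum_i\lfloor m_i/2\rfloor=d$;*
3. *for each factor $S^2$, some element of $G$ reverses its orientation.*

For torus manifolds, the weaker curvature hypothesis was considered in [ES, §4], and non-trivial fundamental groups in [W1, §7].

**Proof that Theorem B implies Theorem A.** Here $d=n-k$, and the orbit of $x$ has codimension $d+\dim T_x$. So there is a vertex, and $M$ is admissible by O'Neill's formula.

We use $\pi_1M=1$ three times. First, the principal $G$-bundle $T\times Z\to M$ has connected total space, so $G$ is connected. By (3), all $m_i\ge3$. Second, put $K=\ker\lambda$, which acts freely on $Z$. The bundle $M\to T/\lambda(G)$ has connected fibre $Z/K$, so the torus $T/\lambda(G)$ is simply connected, hence a point. Thus $T=G/K$ and $M=Z/K$. Third, $K$ is connected because $Z$ is connected. Finally, (2) gives $n\le\sum m_i\le3d$. ∎

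### Tools

We use the slice and principal orbit theorems and textbook Riemannian geometry. We also use the orbifold charts of Lytchak and Thorbergsson, written out in §2, and the Cheeger–Gromoll soul theorem [CG] in its orbifold form. Orbifolds may have mirrors, which do not count as boundary.

**Soul theorem** ([KL, §3, Proposition 3.13 and its proof]). *A complete, connected, non-compact Riemannian orbifold with $\sec\ge0$ contains a non-empty, compact, totally convex, totally geodesic suborbifold $S$ without boundary whose distance function has no critical points outside $S$. That is, at each point outside $S$, some direction makes an angle greater than $\pi/2$ with every shortest segment to $S$.*

By total convexity, $S$ is connected, and its full preimage in a small chart centred on $S$ is a totally geodesic submanifold.

## 2. Slices

Let $V_x$ be the normal space to the orbit at $x$. Under the identity component $T_x^0$ of the isotropy group,
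$$V_x=\mathbb C^a\oplus\mathbb R^b,$$
where the action on $\mathbb R^b$ is trivial and the $a$ complex lines have non-zero weights. If these weights span a space of dimension $r\le a$, the slice theorem gives $d=2a+b-r$. Hence
$$\dim V_x=2d-2(a-r)-b\le 2d. \tag{2.1}$$
Call $x$ *polar* if the weights are linearly independent, that is, if $r=a$. In that case $d=a+b$. The vertices are exactly the polar points with $b=0$.

For the rest of this section the action is effective. Since $T$ is abelian, the slice representations are then faithful and the principal isotropy group is trivial. At a polar point,
$$T_x=T^a\times\Gamma,$$
where $T^a$ acts by coordinatewise multiplication and $\Gamma\subset O(b)$ is finite. Indeed, the centralizer of $T^a$ in $O(V_x)$ is $T^a\times O(b)$.

**Charts.** *Near the image of a polar point, $M/T$ is a Riemannian orbifold, for any invariant metric on $M$.* This is a special case of [LT], and the chart is explicit. Let $B\subset V_x$ be a small ball, and put
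$$B_{\mathbb R}=B\cap(\mathbb R^a\oplus\mathbb R^b),\qquad W=\{\pm1\}^a\times\Gamma .$$
The exponential tube $T\times_{T_x}B$ has orbit space $B/T_x=B_{\mathbb R}/W$. Its tangent spaces along $B$ are $\mathfrak m\oplus V_x$, where $\mathfrak m$ is a complement to the Lie algebra of $T_x$ in that of $T$.

At a generic point of $B_{\mathbb R}$, the tangent space to the orbit is $\mathfrak m\oplus i\mathbb R^a$. The quotient norm of a vector in $\mathbb R^a\oplus\mathbb R^b$ is its distance from this fixed complementary subspace. This formula defines a smooth $W$-invariant metric on all of $B_{\mathbb R}$. Radial segments realize the distance from the orbit of $x$, so they are geodesics of this metric.

**The submanifolds $F_i$.** Suppose that $M$ is admissible with $d\ge1$, and fix a vertex $p$. Then $T_p=C_1\times\dots\times C_d$, where the circle $C_i$ rotates the $i$-th coordinate of $V_p=\mathbb C^d$. Let $F_i$ be the component through $p$ of the fixed set $M^{C_i}$.

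The $F_i$ are distinct, closed, invariant, totally geodesic submanifolds of codimension two. The slice at $p$ shows that $F_i$ has cohomogeneity $d-1$, has $p$ as a vertex, and has principal isotropy group $C_i$.

At a principal point of $F_i$, the group $W$ is generated by one reflection. Therefore
$$Q_i=\big(M_{\rm pr}\cup (F_i)_{\rm pr}\big)/T$$
is a Riemannian manifold with $\sec\ge0$ and totally geodesic boundary $(F_i)_{\rm pr}/T$. In particular, **each $F_i$ is admissible.**

## 3. The orbit space is an orbifold

Keep the notation above and put $f_i=\operatorname{dist}(\cdot,F_i)$. Let $\sigma:[0,\ell]\to M$ be a shortest segment from $x\notin F_i$ to $F_i$, with unit initial vector $u$. Then $u\in V_x$, and first variation gives
$$f_i(\exp_x tv)\le f_i(x)-t\langle u,v\rangle+o(|t|)\qquad(t\to0). \tag{3.1}$$
For $0<s<\ell$, the segment $\sigma|_{[s,\ell]}$ is the unique shortest one from $\sigma(s)$ to $F_i$. Hence
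$$T_{\sigma(s)}\text{ fixes all of }\sigma\qquad(0<s<\ell). \tag{3.2}$$

A geodesic is *horizontal* if it is perpendicular to one orbit that it meets, and hence to all of them. The next lemma is the familiar concavity of the distance to a boundary face (compare [CG, GS, Wk]).

**Lemma 1.** *The function $f_i$ is concave along every horizontal geodesic segment $\gamma$ in $M\setminus F_i$.*

*Proof.* Vectors with trivial stabilizer are dense in each slice, and concavity passes to limits. So we may assume that $\gamma'$ has trivial stabilizer. By the slice theorem, $\gamma(t)$ is then principal for all but finitely many $t$.

Suppose that $\gamma(t_0)$ is principal, and let $\sigma$ be a shortest segment from it to $F_i$. By (3.2), $\sigma(s)$ is principal for $s<\ell$. The group $T_{\sigma(\ell)}$ equals $C_i$, because $C_i$ is transitive on the unit normal circle of $F_i$ and $\sigma'(\ell)$ has trivial stabilizer. So $\sigma$ projects to a geodesic $\bar\sigma$ in $Q_i$ that meets the boundary orthogonally.

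Let $w$ be the parallel field along $\bar\sigma$ whose initial value is the component of $\bar\gamma'(t_0)$ normal to $\bar\sigma$. Vary $\bar\sigma$ so that the normal part of the variation field is $w$, the initial point moves along $\bar\gamma$, and the end point moves along a geodesic of $\partial Q_i$. The lengths satisfy $L(t)\ge f_i(\gamma(t))$, with equality at $t_0$, and
$$L''(t_0)=-\int_0^\ell\langle R(w,\bar\sigma')\bar\sigma',w\rangle\,ds\le0 .$$
Thus $f_i\circ\gamma$ is concave between the finitely many exceptional times. At those times, (3.1) shows that the left derivative is at least the right derivative. ∎

The next proof exploits obtuse angles between directions to different faces. For related uses of the distance functions of faces, see [Wk, Wö].

**Lemma 2.** *Let $M$ be admissible and let $H\subset T$ be a subtorus. Every component $Y$ of $M^H$ contains a vertex.*

*Proof.* We use induction on $d$. If $d=0$, every point is a vertex. Otherwise pass to the effective quotient of $T$ and choose $F_1,\dots,F_d$ as in §2.

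If $Y$ meets some $F_i$, it contains a component of $F_i^H$, and hence a vertex of $F_i$. Its orbit has codimension $2(d-1)+2$ in $M$, so we are done.

Assume that $Y$ misses every $F_i$. Fix $y\in Y$, and let $u_i\in V_y$ be the initial vector of any shortest segment from $y$ to $F_i$.

*(a) The vector $u_i$ is perpendicular to $V_y^H$.* For $v\in V_y^H$, the horizontal geodesic $\exp_y tv$ stays in $Y$ for all $t\in\mathbb R$. Along it, $f_i$ is concave and bounded, hence constant. Now (3.1) gives $\langle u_i,v\rangle=0$.

*(b) For $i\ne j$ we have $\langle u_i,u_j\rangle\le0$.* Put $\sigma(t)=\exp_y tu_j$ and $\ell=f_j(y)$. The half-turn in $C_j$ sends $\sigma(t)$ to $\sigma(2\ell-t)$.

We claim that $\sigma|_{[0,2\ell]}$ misses $F_i$. If not, by this symmetry $\sigma(t)\in F_i$ for some $0<t\le\ell$. Then $C_i$ fixes $\sigma'(t)$. For $t<\ell$ this is (3.2). For $t=\ell$, the normal plane of $F_j$ is $C_i$-invariant; if $C_i$ acted non-trivially on it, it would be the normal plane of $F_i$, forcing $F_i=F_j$. So $C_i$ fixes all of $\sigma$, and $y\in F_i$. This contradiction proves the claim.

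By Lemma 1, $f_i\circ\sigma$ is concave on $[0,2\ell]$. Its end values are equal, so $f_i\circ\sigma\ge f_i(y)$ there. Now (3.1) gives (b).

For $i\neq j$, the function $h\mapsto\langle hu_i,u_j\rangle$ on $H$ is non-positive by (b), and has mean zero by (a). So it vanishes. The $d$ subspaces $\operatorname{span}(Hu_i)\subset V_y$ are therefore pairwise orthogonal. Each has dimension at least two, since $H$ is connected and does not fix $u_i$. Thus $\dim V_y\ge2d$, and $y$ is a vertex by (2.1). ∎

**Corollary 3.** *If $M$ is admissible and the action is effective, then every point is polar.*

*Proof.* Given $x$, put $H=T_x^0$. The component $Y$ of $M^H$ through $x$ contains a vertex $y$. The principal isotropy group of $Y$ lies between $H$ and $T_x$. It also occurs arbitrarily near $y$, where all isotropy groups are coordinate subtori of $T_y=T^d$. Hence $H$ is a coordinate subtorus, and its weights normal to $Y$ at $y$ are independent. These weights are constant along $Y$, and at $x$ they are the non-zero weights of $V_x$. ∎

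## 4. The soul

The following is the case of Spindeler's decomposition [Sp] that we need, under our weaker curvature hypothesis. Corollary 3 reduces it to the soul theorem.

**Proposition 4.** *Let $M$ be admissible, with effective action and $d\ge1$, and put $F=F_1$. There is a closed connected invariant submanifold $N\subset M\setminus F$ with the following properties.*

1. *For some invariant metric on $N$, the quotient $N_{\rm pr}/T$ has $\sec\ge0$.*
2. *There are equivariant diffeomorphisms $\Phi:\nu N\to M\setminus F$ and $\Psi:\nu F\to M\setminus N$, equal to the identity on the zero sections, such that $\tau=\Psi^{-1}\Phi:\nu N\setminus0\to\nu F\setminus0$ satisfies*
$$\tau(sv)=s^{-1}\tau(v)\qquad(s>0). \tag{4.1}$$

*Proof.* **A complete metric.** We use the standard device of a convex graph (compare [Gu]). Let $g$ be the metric of $M$, put $f=f_1$, and choose $\varepsilon>0$ so that $f$ is smooth on $\{0<f<2\varepsilon\}$. Take a smooth, convex, non-increasing function $\phi$ on $(0,\infty)$ that vanishes on $[\varepsilon,\infty)$ and tends to $\infty$ at $0$. Then $\psi=\phi\circ f$ is smooth, invariant and proper on $M\setminus F$. So
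$$\hat g=g+d\psi^2$$
is a complete invariant metric on $M\setminus F$. By Corollary 3, the quotient $\mathcal O=(M\setminus F,\hat g)/T$ is a complete, connected, non-compact Riemannian orbifold.

By Lemma 1, $\psi$ is convex on $M_{\rm pr}/T$ for the original metric. The regular part of $\mathcal O$ is its graph in $(M_{\rm pr}/T)\times\mathbb R$. This graph has $\sec\ge0$ by the Gauss equation, and on it
$$\widehat{\operatorname{Hess}}\,\psi=\frac{\operatorname{Hess}\psi}{1+|d\psi|^2}\ge0 .$$
By continuity, $\mathcal O$ has $\sec\ge0$ and $\psi$ is convex on all of $\mathcal O$. Let $S$ be a soul of $\mathcal O$ and let $N\subset M\setminus F$ be its preimage. It is compact and connected.

**Smoothness of $N$.** In the chart of §2 at $x\in N$, the preimage of $S$ is $B_{\mathbb R}\cap U$ for a $W$-invariant linear subspace $U$. Since $W$ contains the reflections in each of the first $a$ coordinates, $U=\mathbb R^I\oplus U'$ for some $I\subset\{1,\dots,a\}$ and some $\Gamma$-invariant $U'\subset\mathbb R^b$. So $N$ meets the tube in the smooth submanifold
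$$T\times_{T_x}\big(B\cap(\mathbb C^I\oplus U')\big).$$
Since $N/T=S$ is totally geodesic in $\mathcal O$, the metric $\hat g|_N$ satisfies (1).

**The diffeomorphisms.** Call a vector $v$ at $x\notin N\cup F$ *outward* if $\hat g(v,u)<0$ for the initial vector $u$ of every $\hat g$-shortest segment from $x$ to $N$. This condition is open, convex in $v$, and $T$-invariant. Outward vectors exist at every such $x$ by the soul theorem, because passing to the quotient does not increase angles between horizontal vectors.

Let $E_N$ and $E_F$ be the radial fields $v\mapsto v$ of $\nu N$ and $\nu F$. Transfer them to neighbourhoods of $N$ and $F$ by the normal exponential maps $\exp_N$ of $\hat g$ and $\exp_F$ of $g$. Near $N$, the field $E_N$ is outward. Near $F$ we have $\psi>\max_N\psi$, so convexity gives $d\psi(u)<0$ for every $u$ as above. There the $\hat g$-gradient of $\psi$ is outward, and so is its positive multiple $-E_F$.

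A partition of unity and averaging now give a smooth invariant vector field on $M$ that equals $E_N$ near $N$, equals $-E_F$ near $F$, and is outward off $N\cup F$. Let $\theta_t$ be its flow. The $\hat g$-distance from $N$ increases along the flow, at a rate with a positive lower bound on each compact subset of $M\setminus(N\cup F)$. So every trajectory outside $N\cup F$ runs from $N$ to $F$. Hence the formulas
$$\Phi(v)=\theta_t\big(\exp_N(e^{-t}v)\big),\qquad \Psi(v)=\theta_{-t}\big(\exp_F(e^{-t}v)\big),$$
which are independent of $t$ for large $t$, define equivariant diffeomorphisms onto $M\setminus F$ and $M\setminus N$. They satisfy $\theta_t\Phi(v)=\Phi(e^tv)$ and $\theta_t\Psi(v)=\Psi(e^{-t}v)$, which gives (4.1). ∎

## 5. Proof of Theorem B

We use induction on $d$. If $d=0$, then $M=T/G$ for a closed subgroup $G$, and we take $Z$ to be a point.

Let $d\ge1$. We may assume that the action is effective. Indeed, if $(\bar G,Z)$ works for the effective quotient $\bar T$, then the fibre product of $T\to\bar T$ and $\bar G\to\bar T$, acting on $Z$ through $\bar G$, works for $T$.

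Take $F,N,\Phi,\Psi,\tau$ from Proposition 4. Identify $C=C_1$ with the unit complex numbers. Its action makes $\nu F$ a $T$-equivariant complex line bundle on which $C$ acts by scalar multiplication.

### Step 1. The soul is admissible, and its normal bundle is a sum of line bundles

A non-zero vector of $\nu_pF$ has stabilizer $C_2\times\dots\times C_d$. Its preimage under $\tau$ is a non-zero vector $v\in\nu_qN$, for some $q\in N$, with the same stabilizer. So $\dim T_q\ge d-1$.

By Corollary 3, $V_q=\mathbb C^a\oplus\mathbb R^b$ with $T_q^0=T^a$ and $a+b=d$. Thus $b\le1$. If $b=1$, then $T_q^0$ is the stabilizer of $v$, so $v$ spans the summand $\mathbb R$. The irreducible summands of $V_q$ are pairwise inequivalent. After reordering them, we therefore have
$$\nu_qN=\mathbb C^c\oplus\mathbb R^b,\qquad c+b\ge1,$$
and the slice of $N$ at $q$ is the remaining $\mathbb C^{a-c}$. So $q$ is a vertex of $N$, and $N$ is admissible of cohomogeneity
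$$d'=a-c=d-(c+b)<d.$$

The coordinate subtorus $T^c\subset T^a$ fixes the tangent space of $N$ at $q$, so it fixes $N$ pointwise. Its weight decomposition splits $\nu N$, $T$-equivariantly, into $c$ Hermitian line bundles and $b$ Euclidean line bundles.

### Step 2. The normal bundle becomes trivial over the spheres

By induction, $N=T\times_{G'}Z'$ for data $(G',\lambda',Z')$ as in Theorem B. Let $\xi$ be the pullback of $\nu N$ under the map $Z'\to N$, $z\mapsto[1,z]$. Then $\nu N=T\times_{G'}\xi$, and $\xi$ is a sum of $G'$-equivariant line bundles.

Each summand has a flat invariant metric connection. For a real line bundle, take its unique metric connection. For a complex one, start with any invariant unitary connection $\nabla$. Its curvature is $i\omega$ for a closed invariant real $2$-form $\omega$. By (2) and (3) of Theorem B, $H^2(Z';\mathbb R)$ has no non-zero $G'$-invariant class. So $\omega=d\alpha$, and by averaging we may take $\alpha$ invariant. Then $\nabla-i\alpha$ is flat and invariant.

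Since $Z'$ is simply connected, the parallel sections trivialize $\xi$. They form an orthogonal $G'$-representation $V$ of dimension $2c+b$, and
$$\nu N=T\times_{G'}(Z'\times V). \tag{5.1}$$

### Step 3. The manifold is a circle quotient of a sphere bundle

This step is a smooth form of Lerman's cutting construction [L]. It is also a circle analogue of the open book description of reflection groups by Fang and Grove [FG].

Let $P=S(\nu N\oplus\mathbb C)$ be the unit sphere bundle, with $T$ acting trivially on $\mathbb C$. Define a further action of $C$ on $P$, commuting with $T$, by
$$\zeta*(v,w)=(\zeta^{-1}\cdot v,\ \zeta w),$$
where the dot is the action of $C\subset T$ on the total space $\nu N$. This action is clearly free where $w\ne0$. It is free where $v\ne0$ because $C$ acts freely on $\nu N\setminus0\cong\nu F\setminus0$.

Define $\pi:P\to M$ by
$$\pi(v,w)=\begin{cases}\Phi\Big(\dfrac{w}{|w|}\cdot\dfrac{v}{|w|}\Big),& w\ne0,\\[3mm] \Psi\big(w\,\tau(v)\big),& v\ne0.\end{cases}$$
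The two formulas agree on the overlap, by (4.1) and the equivariance of $\tau$. The map $\pi$ is $T$-equivariant and constant on the orbits of $*$. We check that it induces a diffeomorphism on each of the two open pieces.

- Each orbit in $\{w\ne0\}$ has a unique representative with $w>0$, and $(v,w)\mapsto v/w$ identifies the set of these representatives with $\nu N$. So $\pi$ induces a diffeomorphism $\{w\ne0\}/C\to M\setminus F$.
- Identify $\{v\ne0\}$ with $S(\nu N)\times\mathbb C$ by $(u,\mu)=(v/|v|,\,w/|v|)$. Then $\pi=\Psi(\mu\,\tau(u))$. By (4.1), the map $u\mapsto\tau(u)/|\tau(u)|$ is an equivariant diffeomorphism $S(\nu N)\to S(\nu F)$. Since $S(\nu F)\times_C\mathbb C=\nu F$, the map $\pi$ induces a diffeomorphism $\{v\ne0\}/C\to M\setminus N$.

The two pieces are the full preimages of $M\setminus F$ and $M\setminus N$. Hence $P/C\cong M$ equivariantly.

### Step 4. Conclusion

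Put
$$Z=Z'\times S(V\oplus\mathbb C),\qquad G=G'\times C,\qquad\lambda(h,\zeta)=\lambda'(h)\zeta .$$
Here $G'$ acts on $Z'$ and $V$, and $C$ acts only on the last summand $\mathbb C$, by multiplication. This is a linear action on $Z$.

By (5.1), $P=T\times_{G'}Z$, and the action $*$ becomes $\zeta*[t,z]=[t\zeta^{-1},\zeta z]$. The group $G'$ acts freely on $T\times Z$, and $C$ acts freely on the quotient $P$. So $G$ acts freely on $T\times Z$, and
$$M\cong P/C=T\times_GZ .$$
This proves (1).

The new sphere has dimension $m=2c+b+1\ge2$. Since $b\le1$, we have $\lfloor m/2\rfloor=c+b=d-d'$. This proves (2).

The old factors satisfy (3) by induction. If $m=2$, then $\dim V=1$. The manifold
$$T\times_{G'}\big(Z'\times S(V)\big)=S(\nu N)\cong S(\nu F)$$
is connected, so some element of $G'$ acts on $V$ as $-1$. That element reverses the orientation of $S(V\oplus\mathbb C)$. This proves (3), and completes the proofs of Theorems B and A. ∎

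## References

[CG] J. Cheeger and D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972), 413–443.

[D] M. W. Davis, *When are two Coxeter orbifolds diffeomorphic?*, Michigan Math. J. 63 (2014); arXiv:1306.6046.

[ES] C. Escher and C. Searle, *Torus actions, maximality, and non-negative curvature*, J. Reine Angew. Math. 780 (2021); arXiv:1506.08685.

[FG] F. Fang and K. Grove, *Reflection groups in non-negative curvature*, J. Differential Geom. 102 (2016); arXiv:1403.5019.

[GKRW] F. Galaz-García, M. Kerin, M. Radeschi and M. Wiemeler, *Torus orbifolds, slice-maximal torus actions, and rational ellipticity*, Int. Math. Res. Not. (2018), 5786–5822.

[GS] K. Grove and C. Searle, *Positively curved manifolds with maximal symmetry-rank*, J. Pure Appl. Algebra 91 (1994), 137–142.

[Gu] L. Guijarro, *Improving the metric in an open manifold with nonnegative curvature*, Proc. Amer. Math. Soc. 126 (1998), 1541–1545.

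[KK] Y. Karshon and S. Kuroki, *Classification of locally standard torus actions*, arXiv:2507.15004.

[KL] B. Kleiner and J. Lott, *Geometrization of three-dimensional orbifolds via Ricci flow*, Astérisque 365 (2014), 101–177. Numbering as in arXiv:1101.3733.

[L] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995), 247–258.

[LT] A. Lytchak and G. Thorbergsson, *Curvature explosion in quotients and applications*, J. Differential Geom. 85 (2010), 117–139.

[Sp] W. Spindeler, *$S^1$-actions on 4-manifolds and fixed point homogeneous manifolds of nonnegative curvature*, Ph.D. thesis, Münster, 2014; arXiv:1510.01548. See also *Nonnegatively curved quotient spaces with boundary*, arXiv:1510.01908.

[W1] M. Wiemeler, *Torus manifolds and non-negative curvature*, J. London Math. Soc. 91 (2015); arXiv:1401.0403.

[W2] M. Wiemeler, *Smooth classification of locally standard $T^k$-manifolds*, arXiv:2011.10460.

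[Wk] B. Wilking, *Positively curved manifolds with symmetry*, Ann. of Math. 163 (2006), 607–668.

[Wö] A. Wörner, *A splitting theorem for nonnegatively curved Alexandrov spaces*, Geom. Topol. 16 (2012), 2391–2426.
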